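\documentclass{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{amscd}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\codom}{codom}
\newcommand{\Aff}{\mathbf{Aff}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Sh}{\mathbf{Sh}^{\T}}
\newcommand{\QC}{\mathbf{Sh}^{\textup{qc}}}

\begin{document}

\title[Morita invariance by interchange of limits]{Morita invariance for
presheaves of groupoids by interchange of limits}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hovey proved that an internal equivalence of presheaves of groupoids on
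affine schemes induces an equivalence on sheaves of modules and, in the
flat topology, on quasi-coherent sheaves.  Hence weakly equivalent Hopf
algebroids, flat or not, have the same comodules.  We give a short,
self-contained proof.  The inverse functor is a limit.  It preserves
sheaves because limits commute with limits.  It preserves
quasi-coherence because a limit of modules, of any shape, commutes with
all tensor products as soon as it does so after a faithfully flat
extension.  The quasi-coherent case uses neither the sheaf case nor any
descent theorem, and faithfully flat descent for modules comes out as a
corollary.
\end{abstract}

\maketitle

\section*{Introduction}

A Hopf algebroid $(A,\Gamma)$ represents a functor
$(\Spec A,\Spec\Gamma)$ from commutative rings to groupoids, that is, a
presheaf of groupoids on the category $\Aff$ of affine schemes.  Quite
different Hopf algebroids can represent presheaves that are locally
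equivalent.  Hovey~\cite{hovey} showed that they then have equivalent
categories of comodules, which explains several change of rings theorems
in stable homotopy theory.  The purpose of this paper is to give a
simpler proof of his general theorem, with no added hypotheses.

We keep the lettering of~\cite{hovey}.  The link between comodules and
sheaves is the following statement, which appears below as
Theorem~\ref{thm-comod}.

\begin{main}\label{main-A}
For every Hopf algebroid $(A,\Gamma)$, the category of
$\Gamma$-comodules is equivalent to the category of quasi-coherent
sheaves over $(\Spec A,\Spec\Gamma)$.
\end{main}

Call a map of presheaves of groupoids an \emph{internal equivalence} for
a topology $\T$ if it is fully faithful over each ring and essentially
surjective locally in $\T$.  The main result has two parts, which are
Theorems~\ref{thm-sheaves} and~\ref{thm-qc}.

\begin{main}\label{main-B}
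Let $\T$ be any Grothendieck topology on $\Aff$.  If
$\Phi\colon X\to Y$ is an internal equivalence for $\T$, then
$\Phi^*\colon\Sh_Y\to\Sh_X$ is an equivalence between the categories of
sheaves of modules.
\end{main}

\begin{main}\label{main-C}
If $\Phi\colon X\to Y$ is an internal equivalence for the flat topology,
then $\Phi^*\colon\QC_Y\to\QC_X$ is an equivalence between the
categories of quasi-coherent sheaves.
\end{main}

For Hopf algebroids the hypothesis can be checked by the next criterion,
Theorem~\ref{thm-Hopf}.  When it holds, $M\mapsto B\otimes_AM$ is an
equivalence of comodule categories (Corollary~\ref{cor-Hopf}).

\begin{main}\label{main-D}
A map of Hopf algebroids $(A,\Gamma)\to(B,\Sigma)$ represents an
internal equivalence for the flat topology exactly when
$B\otimes_A\Gamma\otimes_AB\to\Sigma$ is an isomorphism and
$1\otimes\eta_R\colon A\to B\otimes_A\Gamma$ becomes faithfully flat
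after composition with some ring map $B\otimes_A\Gamma\to C$.
\end{main}

Several proofs of Theorems~\ref{main-B} and~\ref{main-C} are known.
Hovey shows separately that $\Phi^*$ is faithful, full and essentially
surjective, by choosing lifts and covers and comparing the choices on
common refinements.  He then deduces Theorem~\ref{main-C} from
Theorem~\ref{main-B}.  Hollander~\cite{hollander} uses a model structure
on presheaves of groupoids, together with faithfully flat descent.  Her
result also covers other sites and maps that are only locally fully
faithful, which we do not treat.  For \emph{flat} Hopf algebroids there
are approaches through adjoint functors~\cite{hovey-strickland},
algebraic stacks~\cite{naumann}, and principal
bibundles~\cite{elkaoutit-kowalzig}.  The shortest general route we know
is to quote two standard theorems.  The comparison lemma for
sites~\cite[III.4.1]{sga4} gives Theorem~\ref{main-B}, and
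Grothendieck's descent theorem~\cite[VIII.1]{sga1} then shows that
quasi-coherent sheaves are sheaves and that quasi-coherence is a local
property.  Compare the section ``Stackification and sheaves''
of~\cite{stacks}.  On that route the work is done in the proofs of the
two quoted theorems.

We use neither of them.  The inverse of $\Phi^*$ is given by
\[
\Phi_*N(y)=\lim_{y\to\Phi x}N(x),
\]
and the value of $\Phi_*N$ at any base change of $y$ can be written as a
limit over this \emph{same} index category.  Theorem~\ref{main-B} is
then one interchange of limits.  Theorem~\ref{main-C} becomes the
assertion that the displayed limit commutes with tensor products.  Over
a cover this is clear, since the index category acquires an initial
object, and Lemma~\ref{lem-pure} brings the conclusion down from the
cover.  Thus Theorem~\ref{main-C} no longer passes through sheaf theory:
its proof involves no sheaf condition, no descent data and no
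comonadicity theorem.  Neither proof compares two covers.  Apart from
the definitions, the two theorems are proved in
Sections~\ref{sec-direct}--\ref{sec-qc}, and the only commutative
algebra needed is that a faithfully flat tensor product is exact and
reflects injections and isomorphisms.

Most of the ingredients are old.  The category of points that we use
goes back to Deligne and Mumford and appears in~\cite{hollander}.  The
functor $\Phi_*$ is the right Kan extension~\cite[X.3]{maclane}, which
also underlies the comparison lemma, and we claim no novelty for its use
in Theorem~\ref{main-B}.  Lemma~\ref{lem-pure} is modelled on Hovey's
lemma on pure equalizers~\cite[Lemma~4.4]{hovey}.  Its proof moves a
flat tensor product past a kernel, as Grothendieck's proof of descent
does (see~\cite[\S4.2]{vistoli}), and it produces that kernel by
embedding twice, as is done for comodules
in~\cite[\S2]{hovey-strickland}.  What we have not seen elsewhere is
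that the lemma holds for infinite diagrams and can therefore be applied
to the Kan extension directly.  This is what removes the sheaf theory.
Our proofs of Theorems~\ref{main-A} and~\ref{main-D} are condensed forms
of Hovey's, included to make the statement about comodules
self-contained.  His applications to formal groups,
\cite[Theorems~E and~F]{hovey}, use the general theory only through
Corollary~\ref{cor-Hopf}, and we do not repeat them.

\section*{Notation}

As in~\cite{hovey}, rings are commutative and smaller than a fixed
infinite cardinal, so that we may treat the category of rings and its
opposite $\Aff$ as small.  Modules may have any size.  When a ring $R$
has been fixed, $\otimes$ means $\otimes_R$.

A topology $\T$ on $\Aff$ is specified by its covers $\{R\to S_i\}$.
The only axiom we use is that $\{T\to S_i\otimes T\}$ is then a cover
for every $R$-algebra $T$.  We put $S_{jk}=S_j\otimes S_k$.  The covers
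of the \emph{flat topology} are the finite families of flat $R$-algebras
$S_i$ for which $\prod S_i$ is faithfully flat.

The letters $X$ and $Y$ denote functors from rings to small groupoids.
If $f\colon R\to S$ is a ring map and $x$ is an object or morphism of
$X(R)$, its image in $X(S)$ is written $fx$ or $x_S$.

For Hopf algebroids we follow~\cite[Appendix~1]{ravenel}, but we do not
assume that $\Gamma$ is flat over $A$.  A ring map
$\alpha\colon\Gamma\to R$ is a morphism from $\alpha\eta_L$ to
$\alpha\eta_R$, the counit $\epsilon$ gives identities, and the diagonal
$\Delta$ gives composition.  In tensor products $\Gamma$ is a left
$A$-module by $\eta_L$ and a right $A$-module by $\eta_R$.  For
$x\colon A\to R$, we write $R_x$ for $R$ viewed as an $A$-module by $x$.

Every statement and proof also applies to graded-commutative rings and
graded modules.  One forms limits degreewise, takes elements to be
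homogeneous, and inserts the usual sign when tensor factors are
interchanged.

\section{Sheaves over presheaves of groupoids}\label{sec-defs}

This section fixes the definitions and proves Theorem~\ref{main-A}.

A \emph{point} of $X$ is a ring $R$ together with an object $x$ of
$X(R)$.  A \emph{map of points} $(R,x)\to(S,x')$ is a pair $(f,\alpha)$,
where $f\colon R\to S$ is a ring map and $\alpha\colon fx\to x'$ is a
morphism of $X(S)$.  Composition is
$(g,\beta)(f,\alpha)=(gf,\beta\circ g\alpha)$.

\begin{definition}\label{defn-sheaf}
A \emph{module over $X$} is a functor $M$ from points of $X$ to abelian
groups, with an $R$-module structure on $M(x)$ for each point $(R,x)$,
such that each map of points $a=(f,\alpha)$ induces a map $a_*$ that is
linear along $f$.  Maps of modules are natural transformations that are
linear at each point.  We call $M$ a \emph{sheaf} for $\T$ if
\[
M(x)\to\prod_iM(x_{S_i})\rightrightarrows\prod_{j,k}M(x_{S_{jk}})
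\]
is an equalizer for each point $(R,x)$ and each cover $\{R\to S_i\}$.
We call $M$ a \emph{quasi-coherent sheaf} if
$S\otimes M(x)\to M(x_S)$ is an isomorphism for each point $(R,x)$ and
each $R$-algebra $S$.  These two conditions define full subcategories
$\Sh_X$ and $\QC_X$ of the modules over $X$.
\end{definition}

These are the categories of~\cite[Definitions~1.1, 1.2 and~2.1]{hovey}.
There one specifies the maps $\theta(f)=(f,1)_*$ and
$\psi_\alpha=(1,\alpha)_*$ separately, and requires that each family be
functorial and that $\theta(f)\psi_\alpha=\psi_{f\alpha}\theta(f)$.  By
the composition law above, this says exactly that
$(f,\alpha)\mapsto\psi_\alpha\theta(f)$ is a functor.

\begin{theorem}\label{thm-comod}
For every Hopf algebroid $(A,\Gamma)$, evaluation at the point $(A,1_A)$
gives an equivalence from quasi-coherent sheaves over
$(\Spec A,\Spec\Gamma)$ to $\Gamma$-comodules.
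\end{theorem}

\begin{proof}
Every object $x\colon A\to R$ is a base change of $1_A$.  So the values
of a quasi-coherent sheaf, together with the maps $\theta$, amount to an
$A$-module $M$, the value at $x$ being $R_x\otimes_AM$.  The remaining
structure is a family of linear maps
$\psi_\alpha\colon R_x\otimes_AM\to R_y\otimes_AM$, one for each
$\alpha\colon x\to y$, that is compatible with base change, identities
and composition.

Every $\alpha$ is uniquely a base change of
$1_\Gamma\colon\eta_L\to\eta_R$.  Hence a family compatible with base
change is the same as a $\Gamma$-linear map
$\Gamma_{\eta_L}\otimes_AM\to\Gamma_{\eta_R}\otimes_AM$, or equivalently
a left $A$-linear map $\psi\colon M\to\Gamma\otimes_AM$.  The two are
related by
\[
\psi_\alpha(1\otimes m)=(\alpha\otimes1)\psi(m).
\]
Every identity morphism is a base change of $\epsilon$, so the family
preserves identities if and only if $(\epsilon\otimes1)\psi=1$.  Every
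composable pair is a base change of the pair
$\alpha(\gamma)=\gamma\otimes1$, $\beta(\gamma)=1\otimes\gamma$ over
$\Gamma\otimes_A\Gamma$, whose composite is $\Delta$.  For this pair the
formula gives
\[
\psi_\beta\psi_\alpha(1\otimes m)=(1\otimes\psi)\psi(m),\qquad
\psi_\Delta(1\otimes m)=(\Delta\otimes1)\psi(m).
\]
So the family preserves composition if and only if $\psi$ is
coassociative.  By the same formula, an $A$-linear map commutes with all
the $\psi_\alpha$ if and only if it commutes with $\psi$.
\end{proof}

\section{Direct images}\label{sec-direct}

Fix a map $\Phi\colon X\to Y$.  It induces a functor on points, and
hence a functor $\Phi^*$ on modules, with $\Phi^*M(x)=M(\Phi x)$.
Plainly $\Phi^*$ preserves sheaves and quasi-coherent sheaves.  Here we
construct the functor that will be its inverse in both cases.

\begin{definition}\label{defn-internal}
A point $(R,y)$ of $Y$ is in the \emph{essential image} of $\Phi$ if $y$
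is isomorphic in $Y(R)$ to some $\Phi x$.  We call $\Phi$ an
\emph{internal equivalence} for $\T$ if every $\Phi(R)$ is fully
faithful, and every point $(R,y)$ of $Y$ has a cover $\{R\to S_i\}$ with
all $y_{S_i}$ in the essential image.
\end{definition}

For a point $(R,y)$ of $Y$, let $\I(y)$ be the following small category.
An object is a point $x$ of $X$ together with a map of points
$u\colon y\to\Phi x$.  Thus it is a triple $u=(T,x,\alpha)$ consisting
of an $R$-algebra $T$, an object $x$ of $X(T)$, and a morphism
$\alpha\colon y_T\to\Phi x$.  A morphism $u\to u'$ is a map of points
$b\colon x\to x'$ with $\Phi b\circ u=u'$.  For a module $N$ over $X$,
write $N(u)$ for $N(x)$ regarded as an $R$-module, and define
\[
\Phi_*N(y)=\lim_{u\in\I(y)}N(u).
\]
An element of this limit is a family $t=(t_u)$ with $b_*t_u=t_{u'}$ for
all $b\colon u\to u'$.  A map of points $a\colon y\to y'$ acts by
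$(a_*t)_u=t_{ua}$.  This makes $\Phi_*N$ a module over $Y$, functorially
in $N$.  There are natural maps of modules
\begin{align*}
\iota&\colon M\to\Phi_*\Phi^*M, & \iota(m)_u&=u_*m,\\
\pi&\colon\Phi^*\Phi_*N\to N, & \pi(t)&=t_{1_{\Phi x}}
\quad\text{for } t\in\Phi_*N(\Phi x).
\end{align*}
They commute with maps of points because $u_*a_*m=(ua)_*m$ and
$t_{\Phi b}=b_*t_{1_{\Phi x}}$.

\begin{lemma}\label{lem-initial}
Assume that every $\Phi(R)$ is fully faithful.  Then $\pi$ is an
isomorphism.  If $y$ is in the essential image of $\Phi$, then $\I(y)$
has an initial object and $\iota$ is an isomorphism at $y$.
\end{lemma}

\begin{proof}
Let $\alpha\colon y\to\Phi x$ be a morphism of $Y(R)$, and put
$u=(R,x,\alpha)$.  A morphism from $u$ to $(T,x',\alpha')$ is a morphism
$\beta\colon x_T\to x'$ of $X(T)$ with
$\Phi\beta=\alpha'\circ\alpha_T^{-1}$, and there is exactly one of
these.  So $u$ is initial, and $t\mapsto t_u$ is an isomorphism
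$\Phi_*N(y)\to N(x)$.  For $\alpha=1_{\Phi x}$ this isomorphism is
$\pi$.  For $N=\Phi^*M$, its composite with $\iota$ is the isomorphism
$u_*$.
\end{proof}

Now let $S$ be an $R$-algebra.  Extension of scalars gives a functor
$\I(y)\to\I(y_S)$,
\[
u=(T,x,\alpha)\longmapsto
u_S=(S\otimes T,\;x_{S\otimes T},\;\alpha_{S\otimes T}).
\]

\begin{lemma}\label{lem-base}
For every functor $G$ from $\I(y_S)$ to $R$-modules, the restriction map
\[
\lim_{v\in\I(y_S)}G(v)\to\lim_{u\in\I(y)}G(u_S)
\]
is an isomorphism.  In particular there is an $S$-linear isomorphism
\begin{equation}\label{eq-base}
\Phi_*N(y_S)\cong\lim_{u\in\I(y)}N(u_S),
\end{equation}
and it is natural in the $R$-algebra $S$.
\end{lemma}

\begin{proof}
For $v$ in $\I(y_S)$, let $|v|$ be the object of $\I(y)$ obtained by
regarding its $S$-algebra as an $R$-algebra.  By the universal property
of $S\otimes T$, the functor $u\mapsto u_S$ is left adjoint to
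$v\mapsto|v|$.  Let $c_v\colon|v|_S\to v$ be the counit.

Given a compatible family $t_u\in G(u_S)$, any compatible extension to
$\I(y_S)$ must be $s_v=G(c_v)t_{|v|}$.  Define $s_v$ in this way.  Every
morphism $c\colon u_S\to v$ has the form $c_v\circ b_S$ with
$b\colon u\to|v|$, so $G(c)t_u=s_v$.  Taking $c=1$ gives $s_{u_S}=t_u$.
Taking $c=d\circ c_v$, for a morphism $d\colon v\to v'$, gives
$G(d)s_v=s_{v'}$.  So the extension exists and is unique.

For naturality, let $S\to S'$ be a map of $R$-algebras and let
$t\in\Phi_*N(y_S)$.  The image of $t$ in $\Phi_*N(y_{S'})$ has as its
$u_{S'}$-component the component of $t$ at $u_{S'}$, regarded as an
object of $\I(y_S)$.  Since $t$ is compatible, this is the image of
$t_{u_S}$ in $N(u_{S'})$.
\end{proof}

\section{Invariance of sheaves}\label{sec-sheaves}

Theorem~\ref{main-B} follows at once from the two lemmas just proved.

\begin{theorem}\label{thm-sheaves}
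If $\Phi\colon X\to Y$ is an internal equivalence for $\T$, then
$\Phi^*\colon\Sh_Y\to\Sh_X$ is an equivalence, with inverse $\Phi_*$.
\end{theorem}

\begin{proof}
Let $N$ be a sheaf over $X$, let $(R,y)$ be a point of $Y$, and let
$\{R\to S_i\}$ be a cover.  For each $u=(T,x,\alpha)$ in $\I(y)$, the
sheaf condition for the cover $\{T\to S_i\otimes T\}$ says that
\[
N(u)\to\prod_iN(u_{S_i})\rightrightarrows\prod_{j,k}N(u_{S_{jk}})
\]
is an equalizer.  Take the limit over $u$.  Limits commute with products
and equalizers, so by~\eqref{eq-base} we obtain the sheaf condition for
$\Phi_*N$.  Thus $\Phi_*$ preserves sheaves.

If $M$ is a sheaf over $Y$, then $\iota\colon M\to\Phi_*\Phi^*M$ is
therefore a map of sheaves.  Given $(R,y)$, take a cover with all
$y_{S_i}$, and hence all $y_{S_{jk}}$, in the essential image.  By
Lemma~\ref{lem-initial}, $\iota$ is an isomorphism at these points, so
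by the sheaf condition it is an isomorphism at $y$.  The same lemma
shows that $\pi$ is an isomorphism.
\end{proof}

\section{Invariance of quasi-coherent sheaves}\label{sec-qc}

We turn to Theorem~\ref{main-C}.  Nothing from
Section~\ref{sec-sheaves} is needed.

For a small diagram $D$ of $R$-modules and an $R$-module $P$, there is a
natural map
\[
\mu_{P,D}\colon P\otimes\lim D\to\lim(P\otimes D),\qquad
p\otimes(t_u)\mapsto(p\otimes t_u).
\]

\begin{definition}\label{defn-pure}
The diagram $D$ is \emph{pure} if $\mu_{P,D}$ is an isomorphism for
every $R$-module $P$.
\end{definition}

A finite direct sum of pure diagrams is pure.  If $D$ is pure, then so
is $Q\otimes D$ for any module $Q$, because
$\mu_{P\otimes Q,D}=\mu_{P,Q\otimes D}\circ(P\otimes\mu_{Q,D})$.

When $D$ is infinite, flatness of $P$ does not by itself make
$\mu_{P,D}$ an isomorphism.  Purity descends all the same.

\begin{lemma}\label{lem-pure}
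Let $S$ be a faithfully flat $R$-algebra and $D$ a small diagram of
$R$-modules.  If the diagram of $R$-modules $S\otimes D$ is pure, then
$D$ is pure.
\end{lemma}

\begin{proof}
For every module $V$ the map $V\to S\otimes V$ is injective, since after
tensoring with $S$ it is split by multiplication.  Its cokernel
$(S/R)\otimes V$ embeds in $S\otimes(S/R)\otimes V$ for the same reason.
Hence we have an exact sequence of diagrams
\[
0\to D\to S\otimes D\to S\otimes(S/R)\otimes D,
\]
whose last two terms are pure.  The functors $S\otimes\lim(-)$ and
$\lim(S\otimes-)$ are both left exact, so $\mu_{S,D}$ is an isomorphism.
For any module $P$, the diagram $P\otimes D$ satisfies the same
hypothesis as $D$, so $\mu_{S,P\otimes D}$ is an isomorphism too.

Now consider the following commutative square, in which we identify
$S\otimes P$ with $P\otimes S$.
\[
\begin{CD}
S\otimes P\otimes\lim D @>{S\otimes\mu_{P,D}}>> S\otimes\lim(P\otimes D)\\
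@V{P\otimes\mu_{S,D}}VV @VV{\mu_{S,P\otimes D}}V\\
P\otimes\lim(S\otimes D) @>>{\mu_{P,S\otimes D}}> \lim(S\otimes P\otimes D)
\end{CD}
\]
The vertical maps have just been shown to be isomorphisms, and the
bottom map is one by hypothesis.  So $S\otimes\mu_{P,D}$ is an
isomorphism, and by faithful flatness so is $\mu_{P,D}$.
\end{proof}

\begin{theorem}\label{thm-qc}
If $\Phi\colon X\to Y$ is an internal equivalence for the flat topology,
then $\Phi^*\colon\QC_Y\to\QC_X$ is an equivalence, with inverse
$\Phi_*$.
\end{theorem}

\begin{proof}
Let $N$ be a quasi-coherent sheaf over $X$ and $(R,y)$ a point of $Y$.
Let $D$ be the diagram $u\mapsto N(u)$ on $\I(y)$.  For every
$R$-algebra $S$, quasi-coherence gives isomorphisms
\[
S\otimes N(u)=(S\otimes T)\otimes_TN(x)\cong N(u_S),
\]
natural in $u=(T,x,\alpha)$.  By~\eqref{eq-base}, the map
$S\otimes\Phi_*N(y)\to\Phi_*N(y_S)$ is therefore $\mu_{S,D}$.  So
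$\Phi_*N$ is quasi-coherent provided that $D$ is pure for every $y$.

Take a flat cover $\{R\to S_i\}$ with each $y_{S_i}$ in the essential
image.  By Lemma~\ref{lem-initial}, $\I(y_{S_i})$ has an initial object
$v_i$.  The unique morphisms $v_i\to u_{S_i}$ form a cone from $N(v_i)$
to $S_i\otimes D$.  For any $R$-module $P$, tensoring this cone with $P$
induces the composite
\[
P\otimes N(v_i)\to\lim_{v\in\I(y_{S_i})}\bigl(P\otimes N(v)\bigr)
\to\lim_{u\in\I(y)}\bigl(P\otimes N(u_{S_i})\bigr)
\cong\lim(P\otimes S_i\otimes D).
\]
The first arrow is an isomorphism because $v_i$ is initial, and the
second by Lemma~\ref{lem-base}.  Thus our cone is a limit cone and
remains one after tensoring with any $P$.  In other words,
$S_i\otimes D$ is pure.  As the cover is finite,
$(\prod S_i)\otimes D=\bigoplus_iS_i\otimes D$ is pure, and
Lemma~\ref{lem-pure} shows that $D$ is pure.

If $M$ is quasi-coherent over $Y$, then $\iota\colon M\to\Phi_*\Phi^*M$
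is therefore a map of quasi-coherent sheaves.  With $y$ and the cover as
above, $S_i\otimes\iota_y$ is identified with $\iota_{y_{S_i}}$, which
is an isomorphism by Lemma~\ref{lem-initial}.  Since $\prod S_i$ is
faithfully flat, $\iota_y$ is an isomorphism.  So is $\pi$, by
Lemma~\ref{lem-initial} again.
\end{proof}

\section{Hopf algebroids}\label{sec-Hopf}

It remains to prove Theorem~\ref{main-D} and draw the conclusion for
comodules.  Let $(f_0,f_1)\colon(A,\Gamma)\to(B,\Sigma)$ be a map of
Hopf algebroids, and let
$\Phi\colon(\Spec B,\Spec\Sigma)\to(\Spec A,\Spec\Gamma)$ be the map it
represents.

\begin{theorem}\label{thm-Hopf}
The map $\Phi$ is an internal equivalence for the flat topology exactly
when both of the following hold.
\begin{enumerate}
\item[(a)] The ring map $B\otimes_A\Gamma\otimes_AB\to\Sigma$ given by
$b\otimes\gamma\otimes b'\mapsto\eta_L(b)f_1(\gamma)\eta_R(b')$ is an
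isomorphism.
\item[(b)] There is a ring map $g\colon B\otimes_A\Gamma\to C$ such that
$g\circ(1\otimes\eta_R)\colon A\to C$ is faithfully flat.
\end{enumerate}
\end{theorem}

\begin{proof}
A ring map $B\otimes_A\Gamma\otimes_AB\to R$ is a triple $(x,\alpha,x')$
with $x,x'\colon B\to R$ and $\alpha\colon\Phi x\to\Phi x'$.  The map
in~(a) represents $\beta\mapsto(\dom\beta,\Phi\beta,\codom\beta)$, which
is a bijection precisely when $\Phi(R)$ is fully faithful.  By the
Yoneda lemma, (a) holds if and only if every $\Phi(R)$ is fully
faithful.

Similarly, a ring map $B\otimes_A\Gamma\to R$ is a pair $(x,\alpha)$
with $\dom\alpha=\Phi x$, and its composite with $1\otimes\eta_R$ is
$\codom\alpha$.  So $y\colon A\to R$ is in the essential image if and
only if it factors through $1\otimes\eta_R$.  If (b) holds, then for any
$y$ the map $R\to C\otimes_AR$ is a flat cover over which $y$ factors in
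this way.  Conversely, if $1_A$ factors in this way over each member of
a flat cover $\{A\to S_i\}$, then (b) holds with $C=\prod S_i$.
\end{proof}

\begin{corollary}\label{cor-Hopf}
If \textup{(a)} and \textup{(b)} hold, then $M\mapsto B\otimes_AM$ is an
equivalence from $\Gamma$-comodules to $\Sigma$-comodules.
\end{corollary}

\begin{proof}
Combine Theorems~\ref{thm-comod}, \ref{thm-qc} and~\ref{thm-Hopf}.  The
comodule corresponding to $\Phi^*M$ is the value of the sheaf $M$ at
$\Phi(1_B)=f_0$, which is $B\otimes_AM$.
\end{proof}

For a faithfully flat map $A\to B$, the map
$(A,A)\to(B,B\otimes_AB)$ satisfies (a), and it satisfies (b) with
$C=B$.  Comodules over $(B,B\otimes_AB)$ are descent data, so in this
case Corollary~\ref{cor-Hopf} is Grothendieck's descent theorem for
modules.

\begin{thebibliography}{99}

\bibitem{sga4}
M.~Artin, A.~Grothendieck, and J.-L. Verdier, \emph{Th\'eorie des topos
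et cohomologie \'etale des sch\'emas (SGA~4), Tome~1}, Lecture Notes in
Math., vol.~269, Springer, 1972.

\bibitem{elkaoutit-kowalzig}
L.~El Kaoutit and N.~Kowalzig, \emph{Morita theory for Hopf algebroids,
principal bibundles, and weak equivalences}, Doc. Math. \textbf{22}
(2017); arXiv:1407.7461.

\bibitem{sga1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental
(SGA~1)}, Lecture Notes in Math., vol.~224, Springer, 1971.

\bibitem{hollander}
S.~Hollander, \emph{Descent for quasi-coherent sheaves on stacks},
Algebr. Geom. Topol. \textbf{7} (2007), 411--437; arXiv:0708.2475.

\bibitem{hovey}
M.~Hovey, \emph{Morita theory for Hopf algebroids and presheaves of
groupoids}, Amer. J. Math. \textbf{124} (2002), 1289--1318;
arXiv:math/0105137.

\bibitem{hovey-strickland}
M.~Hovey and N.~Strickland, \emph{Comodules and Landweber exact homology
theories}, Adv. Math. \textbf{192} (2005), 427--456; arXiv:math/0301232.

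\bibitem{maclane}
S.~Mac Lane, \emph{Categories for the working mathematician}, second
ed., Graduate Texts in Math., vol.~5, Springer, 1998.

\bibitem{naumann}
N.~Naumann, \emph{The stack of formal groups in stable homotopy theory},
Adv. Math. \textbf{215} (2007), 569--600; arXiv:math/0503308.

\bibitem{ravenel}
D.~C. Ravenel, \emph{Complex cobordism and stable homotopy groups of
spheres}, Academic Press, 1986.

\bibitem{stacks}
The Stacks Project Authors, \emph{The Stacks project}, chapter ``Sheaves
on algebraic stacks'', \texttt{https://stacks.math.columbia.edu}.

\bibitem{vistoli}
A.~Vistoli, \emph{Notes on Grothendieck topologies, fibered categories
and descent theory}, arXiv:math/0412512.

\end{thebibliography}

\end{document}
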